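\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Tagged particle with long jumps out of equilibrium]{Nonequilibrium fluctuations of the tagged particle in the asymmetric exclusion process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{asymmetric exclusion process; long jumps; tagged particle; nonequilibrium fluctuations; shocks}

\begin{document}

\begin{abstract}
We prove an invariance principle, out of equilibrium, for the tagged particle in the one-dimensional asymmetric exclusion process with jump rates of order $z^{-1-\alpha}$, $1<\alpha\le2$. The initial configuration may be deterministic, the initial profile is any measurable function bounded away from $0$ and $1$, and the result holds at all times, also after shocks have formed.
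\end{abstract}

\maketitle

\section{Introduction}

The displacement of one marked particle is a basic observable of Spitzer's exclusion process \cite{Spi}. For jumps of finite range, its law of large numbers is due to Saada \cite{Saa} in equilibrium and to Rezakhanlou \cite{Rez94} out of equilibrium. Its equilibrium fluctuations were studied in \cite{KV,Kip,Var,SVY}, among many other works. Less is known about fluctuations out of equilibrium. Jara and Landim \cite{JL} treated the symmetric nearest-neighbor process on $\Z$. Rezakhanlou \cite{Rez02}, for the totally asymmetric nearest-neighbor process, and Sepp\"al\"ainen \cite{Sep}, for Hammersley's process, showed how the initial fluctuations are carried by the characteristics and the shocks of the hydrodynamic equation. In these three models particles never pass one another.

This article concerns long jumps, whose rate decays like $\|z\|^{-d-\alpha}$. In the symmetric case, Jara \cite{Jar} obtained the scaling limit of the tagged particle out of equilibrium. In the asymmetric case, hydrodynamic limits were studied by Sethuraman and Shahar \cite{SS}, and the work closest to ours is that of Zhao \cite{Zha}. It proves an invariance principle in equilibrium for $d=1$, $\alpha<3/2$ and for $d\ge2$, $\alpha\le2$. It leaves open the range $d=1$, $3/2\le\alpha\le2$, and the problem of nonequilibrium fluctuations.

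We solve the nonequilibrium problem for $d=1$ and all $1<\alpha\le2$ (Theorems \ref{thm:lln} and \ref{thm:ip}). The particle follows a level line of the Hopf--Lax solution of Burgers' equation. Its fluctuations are a stable or Gaussian process with independent increments, divided by the current density. We only ask that the initial particle counts agree with a nondegenerate profile up to an error smaller than the fluctuations, and this order of accuracy cannot be relaxed. Equilibrium is a special case, for every $1<\alpha\le 2$. We do not treat $d\ge2$, $\alpha\le1$, or profiles that reach $0$ or $1$.

As in the nearest-neighbor case, we locate the particle through the height function. Here, however, its rank among the other particles moves, and this motion produces the limit. The proof has two main ingredients. The first is a quantitative Hopf--Lax formula for the height. It rests on a coupling that preserves the order of heights, available because the jump rate is decreasing, and on an equilibrium estimate in the spirit of the second-order Boltzmann--Gibbs principle \cite{GJ}. For the latter we use the double averaging of Jara and Menezes \cite{JM}. The second ingredient replaces the Kipnis--Varadhan inequality, which needs stationarity. If the unlabelled configuration is observed only at discrete times, two particles can exchange destinations unnoticed. The conditional law of the tagged particle therefore dissipates a Dirichlet form, whatever the initial state. We exploit this by the methods of Nash \cite{Nash} and Davies \cite{Dav}, as is done for diffusions with divergence-free drift \cite{Osa}.

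Section \ref{sec:res} contains the model and the results. The two ingredients are developed in Sections \ref{sec:height} and \ref{sec:add}. In Section \ref{sec:lln} we show that the drift of the rank is negligible and deduce the law of large numbers. The invariance principle is proved in Section \ref{sec:ip}. The appendix collects facts on the Hopf--Lax formula and the equilibrium estimate.

\section{Notation and Results}\label{sec:res}

Fix $1<\alpha\le2$ and $T>0$, and put
\[p(z)=2z^{-1-\alpha}\quad(z\ge1),\qquad m=\sum_{z\ge1}zp(z),\qquad F(\rho)=m\rho(1-\rho).\]
This is the kernel of \cite{Zha} for $d=1$. The exclusion process $\eta_t\in\{0,1\}^\Z$ has generator
\[\mathbb Lf(\eta)=\sum_{a<b}p(b-a)\eta(a)(1-\eta(b))[f(\eta^{a,b})-f(\eta)],\]
where $\eta^{a,b}$ is $\eta$ with the values at $a$ and $b$ exchanged. We realize it by independent Poisson clocks $(a,b)$ of rates $p(b-a)$. The clocks crossing a given bond have total rate $m$, so on a bounded time interval the line splits into finite pieces that do not interact. The Bernoulli product measures $\nu_\rho$ are invariant. We tag a particle that starts at the origin and call its position $X_t$.

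The height function $h_t:\Z\to\Z$ satisfies $h_t(x-1)-h_t(x)=\eta_t(x)$, and a jump from $a$ to $b$ raises it by one on $[a,b-1]$. For the tagged system we normalize $h_0(0)=0$. We extend $h_t$ to $\R$ by linear interpolation. It is $1$-Lipschitz in $x$ and nondecreasing in $t$, and for $x\in\Z$ the increment $h_t(x)-h_s(x)$ is dominated by a Poisson variable of mean $m(t-s)$.

For $0\le\kappa<1/2$, let $\mc H_\kappa$ be the set of Lipschitz functions $H$ on $\R$ with $\kappa\le-H'\le1-\kappa$. Define
\[F_\kappa^*(v)=\max_{\kappa\le\rho\le1-\kappa}\{F(\rho)-\rho v\},\qquad S_tH(x)=\min_{y}\Big\{H(y)+tF_0^*\Big(\frac{x-y}t\Big)\Big\}.\]
The scale of the fluctuations at time $N$ is
\[b_N=N^{1/\alpha}\quad\text{if }\alpha<2,\qquad b_N=\sqrt{N\log N}\quad\text{if }\alpha=2.\]
The initial law may depend on $N$. We assume that there are $\kappa_0>0$ and deterministic $H_0,H_0^N\in\mc H_{\kappa_0}$ such that $N^{-1}H_0^N(N\,\cdot)\to H_0$ pointwise and, for every $A>0$,
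\begin{equation}\label{ass}
b_N^{-1}\sup_{|x|\le AN}|h_0(x)-H_0^N(x)|\longrightarrow0\quad\text{in probability.}
\end{equation}

The function $\rho(t,u)=-\partial_uS_tH_0(u)$ is the entropy solution of $\partial_t\rho+\partial_uF(\rho)=0$ with initial profile $-H_0'$. Let $x(t)$ be the unique zero of $S_tH_0$, and $x_N(t)$ that of $S_{tN}H_0^N$. For $t>0$ put $r_\pm(t)=\rho(t,x(t)\pm)$ and $r=r_+$. The times at which $r_-\ne r_+$, that is, at which $x(\cdot)$ crosses a shock, are at most countable (Lemma \ref{lem:cross}).

\begin{theorem}[Law of large numbers]\label{thm:lln}
Under \eqref{ass}, $\sup_{t\le T}|N^{-1}X_{tN}-x(t)|\to0$ in probability.
\end{theorem}

Let $Z$ be the process with independent increments such that $Z_0=0$ and
\[\log E[e^{i\lambda Z_t}]=\int_0^t(1-r(s))\,\Phi(\lambda r(s))\,ds,\qquad
\Phi(\lambda)=\begin{cases}\displaystyle2\int_0^\infty\frac{e^{i\lambda u}-1-i\lambda u}{u^{1+\alpha}}\,du,&\alpha<2,\\[2mm]-\lambda^2/2,&\alpha=2.\end{cases}\]
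Set
\[Y_t^N=\frac{X_{tN}-x_N(t)}{b_N},\qquad Z_t^N=-\frac{S_{tN}H_0^N(X_{tN})}{b_N}.\]

\begin{theorem}[Invariance principle]\label{thm:ip}
Let $1<\alpha\le2$ and assume \eqref{ass}.
\begin{enumerate}[(i)]
\item $Z^N\Rightarrow Z$ in the Skorohod space $D([0,T],\R)$.
\item At the times $t\in(0,T]$ with $r_-(t)=r_+(t)$, the finite-dimensional distributions of $Y^N_t$ converge to those of $Z_t/r(t)$. If $H_0^N=NH_0(\cdot/N)$, so that $x_N(t)=Nx(t)$, they converge at all times in $(0,T]$, and the limit is
\[\frac{\max\{Z_t,0\}}{r_+(t)}+\frac{\min\{Z_t,0\}}{r_-(t)}.\]
\item If $r_-=r_+$ on $(0,T]$, then $Y^N\Rightarrow Z/r$ in $D([0,T],\R)$, where $Z/r$ is taken to be $0$ at time $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption \eqref{ass} holds for deterministic discretizations of any measurable profile with values in $[\kappa_0,1-\kappa_0]$. It also holds for product measures with marginals $\rho_0(x/N)$, conditioned to have a particle at the origin, when $\rho_0$ is Riemann integrable with values in that interval. Indeed, their heights fluctuate on the scale $\sqrt N=o(b_N)$.

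For constant $\rho_0=\rho$ we get $x(t)=tm(1-\rho)$, and $Z/r$ is the L\'evy process with exponent $(1-\rho)\Phi$. For $\alpha<3/2$ this is the limit theorem of \cite{Zha}, in a different normalization.
\end{remark}

\begin{remark}
One cannot replace $o(b_N)$ by $O(b_N)$ in \eqref{ass}. The equilibrium of density $\rho+b_N/N$ is within $O(b_N)$ of the profile $-\rho x$ on $[-AN,AN]$. The theorem, applied with the correct profile, shows that the limit of $(X_{tN}-tNm(1-\rho))/b_N$ is then shifted by $-mt$.
\end{remark}

Below, $C$ and $c$ are positive constants independent of $N$, and they may change from line to line. We write $f\lesssim g$ if $f\le(\log N)^Cg$ for large $N$. An event is \emph{overwhelming} if its complement has probability $O(N^{-k})$ for every $k$. By conditioning on $\eta_0$, we may and do assume that the initial configuration is deterministic. We use the exponents
\[\bar\alpha=\min\{\alpha,5/3\},\qquad\theta=\frac{3-\bar\alpha}{1+\bar\alpha},\qquad\gamma=\frac{1-\theta}{1+\theta}=\frac{\bar\alpha-1}2,\qquad\beta=\min\{2,2\alpha-1\}.\]
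Note that $1/2\le\theta<1$ and $N^\theta=o(b_N)$.

\section{The height function}\label{sec:height}

The main result of this section is the following estimate.

\begin{proposition}\label{pro:HL}
For $0<\kappa<1/2$ there are $C,c>0$ with the following property. Let $t\ge1$, $x\in\R$ and $H\in\mc H_\kappa$, and let $h_0$ be any height function with $d_-\le h_0-H\le d_+$ on $[x-Ct,x+Ct]$. Then, with probability at least $1-Ce^{-t^c}$,
\[d_--Ct^\theta\le h_t(x)-S_tH(x)\le d_++Ct^\theta.\]
\end{proposition}

\subsection{A barrier lemma.}
For $B\ge1$ and a time $\tau$, let
\begin{equation}\label{par}
\Delta=B\tau^\theta,\qquad w=B\sqrt{\tau\Delta},\qquad L=w/\sqrt B,\qquad\Theta=\Delta^2/w.
\end{equation}
For fixed $B$ and $\tau\to\infty$ we have $\tau^{1/4}\le\Theta\ll\Delta\ll w\ll\tau$. Also $\tau L^{1-\bar\alpha}\le\Delta/B$.

\begin{lemma}\label{lem:bar}
For $0<\kappa<1/2$ there is $B$ such that the following holds for all large $\tau$. Let $\rho\in[\kappa,1-\kappa]$, $u_0,\lambda_0\in\R$, $\sigma=\pm1$, and
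\[\Lambda(s,u)=\lambda_0+sF(\rho)-\rho u,\qquad I_s(R)=\{u\in\Z:|u-u_0-F'(\rho)s|\le R\}.\]
For every initial height, the probability that some $t\le\tau$ satisfies all of the following is at most $e^{-\tau^{1/5}}$:
\begin{enumerate}[(a)]
\item $\sigma(h_0-\Lambda(0,\cdot))\le0$ on $I_0(3w)$;
\item $\sigma(h_s-\Lambda(s,\cdot))\le\Delta/2$ on $I_s(3w)$ for all $s<t$;
\item $\sigma(h_t-\Lambda(t,\cdot))>\Delta/8$ somewhere on $I_t(w/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a barrier. Let $\psi(y)=\min\{1,(2|y|-1)_+\}$. Take a height function $\hat h_0$ with configuration distributed as $\nu_\rho$ and with $|\hat h_0(u_0)-\Lambda(0,u_0)|\le1$. Consider the event
\[E=\big\{|\hat h_0(u)-\Lambda(0,u)-\sigma\Delta\psi((u-u_0)/w)|\le\Delta/100\ \text{ for }|u-u_0|\le4w\big\}.\]
The product measure whose mean height has this shape has entropy at most $C\Theta$ relative to $\nu_\rho$. By Kolmogorov's inequality it gives $E$ probability tending to one. The entropy inequality then yields $\nu_\rho(E)\ge e^{-C_0\Theta}$, with $C_0$ independent of $B$.

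Start $\hat h$ from $\nu_\rho(\cdot\mid E)$. Apply Lemma \ref{lem:eq} with $\eps=\min\{1/200,1/(C_0+2)\}$ on a space-time grid of mesh at most one. Since heights are monotone in time and Lipschitz in space, with probability at least $1-e^{-\Theta}$,
\begin{equation}\label{shape}
\Big|\hat h_s(u)-\Lambda(s,u)-\sigma\Delta\psi\Big(\frac{u-u_0-F'(\rho)s}w\Big)\Big|\le\frac\Delta{50},\qquad s\le\tau,\ u\in I_s(3w).
\end{equation}

Suppose $\sigma=1$. Let $A_s$ count the rings, up to time $s$, of those clocks $(a,b)$ of $h$ for which $b-a>w$ and $[a,b-1]$ meets the current window $I_\cdot(w)$. Then $A_\tau$ is Poisson with mean at most $C\tau w^{1-\alpha}\le C\Delta/B$. For large $B$ we thus have $A_\tau\le\Delta/50$ with probability at least $1-e^{-c\Delta}$. Put $\tilde h_s=\hat h_s+\lceil\Delta/50\rceil+A_s$.

We now couple the two processes. Suppose that at time $s$ we have $h\le\tilde h$ on $I_s(3w)$. Call an allowed jump $(a,b)$ of $h$ \emph{critical} if $b-a\le w$ and $h(u)=\tilde h(u)$ for some $u\in I_s(w)\cap[a,b-1]$. Put $k=h(a)$ and $l=h(b)+b$. For every such $u$,
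\[\tilde h(a-1)\ge k+1,\qquad\tilde h(u)\le k,\qquad\tilde h(u)+u\le l-1,\qquad\tilde h(b)+b\ge l.\]
Hence $\tilde h$ drops from $k+1$ to $k$ at an occupied site $a'\in[a,u]$, and $x\mapsto\tilde h(x)+x$ rises from $l-1$ to $l$ at an empty site $b'\in(u,b]$. The jump $(a',b')$ is therefore allowed for $\hat h$, it raises $\tilde h$ at every such $u$, and $p(b'-a')\ge p(b-a)$. The map $(a,b)\mapsto(a',b')$ is injective, because either pair determines $(k,l)$.

Whenever $h$ makes a critical jump $(a,b)$, we let $\hat h$ make the jump $(a',b')$. The remaining rate $p(b'-a')-p(b-a)$, and all other jumps of $\hat h$, are supplied by independent clocks. Only finitely many clocks are affected, and both marginals are exclusion processes.

Assume \eqref{shape}, $A_\tau\le\Delta/50$, (a) and (b). Then $h_0\le\tilde h_0$ on $I_0(3w)$, and $h_s<\tilde h_s$ on $I_s(3w)\setminus I_s(w)$ for $s<t$. On $I_s(w)$ the order could be broken only by a jump of $h$ at a site where the heights agree. Such a jump is either critical or counted by $A$, and in both cases $\tilde h$ rises there too. Thus $h_t\le\tilde h_t\le\Lambda(t,\cdot)+3\Delta/50+1$ on $I_t(w/2)$, and (c) fails.

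For $\sigma=-1$ exchange the roles. The lower process is then $\hat h_s-\lceil\Delta/50\rceil-A_s$, where $A$ counts the long clocks of $\hat h$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:HL}.}
We may take $t$ large. Let $F^*=F^*_{\kappa/2}$ and $t_0=t^\theta$, and let $y$ be a minimizer for $S_tH(x)$. We compare $h$ with a centered rarefaction wave and a centered compression wave:
\begin{align*}
\varphi_+(s,u)&=H(y)+sF^*\Big(\frac{u-y}s\Big),&&t_0\le s\le t,\\
\varphi_-(s,u)&=S_tH(x)-(t-s)F^*\Big(\frac{x-u}{t-s}\Big),&&0\le s\le t-t_0.
\end{align*}
Put $D_\sigma(s,u)=\sigma(h_s(u)-\varphi_\sigma(s,u)-d_\sigma)$ and $J=\Z\cap[x-C_2t,x+C_2t]$. It suffices to show that, with the required probability, $D_\sigma\le Ct^\theta$ on $J$ at all these times. Indeed $\varphi_+(t,x)=S_tH(x)$, while $h_t\ge h_{t-t_0}$ and $\varphi_-(t-t_0,x)\ge S_tH(x)-mt_0$.

Since $H\in\mc H_\kappa$, property (H1) of the appendix gives
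\[\varphi_+(s,u)\ge H(u)+\tfrac\kappa2|u-y|,\qquad\varphi_-(0,u)\le H(u),\qquad\varphi_-(s,u)\le H(u)+mt-\tfrac\kappa2|u-x|.\]
Discard the event that, somewhere on $J$, $h$ grows by more than $2mt_0$ before time $t_0$ or by more than $2mt$ before time $t$. Then $D_\sigma\le2mt_0$ on $J$ at the initial time of $\varphi_\sigma$. Moreover $D_\sigma\le0$ at all times on $J\cap\{|u-x|\ge C_1t\}$, for a suitable $C_1$. Take $C_2=C_1+m+1$.

Let $a(s)=s$ for $\sigma=1$ and $a(s)=t-s$ for $\sigma=-1$. The function $\varphi_+$ is a maximum, and $\varphi_-$ a minimum, over $\rho\in[\kappa/2,1-\kappa/2]$ of affine functions $\Lambda$ as in Lemma \ref{lem:bar}. If $\Lambda$, with density $\rho$, is the optimal one at $(s',u')$, then $F''=-2m$ gives
\begin{equation}\label{tan}
|\varphi_\sigma-\Lambda|(s,u)\le\frac{(u-u'-F'(\rho)(s-s'))^2}{4m\,a(s)}.
\end{equation}
Take $B$ from Lemma \ref{lem:bar} for $\kappa/2$, and let $\delta=m/(36B^2)$. Cut the time interval into steps $[s_0,s_0+\tau]$ with $\frac\delta2\min a\le\tau\le\delta\min a$, the minimum being taken over the step. In a window of half-width $3w$, the right side of \eqref{tan} is then at most $\Delta/16$.

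Suppose $D_\sigma(s_0,\cdot)\le M$ on $J$, with $M\ge0$. Suppose also that during the step $D_\sigma$ reaches $M+\Delta/4$ on $J$, for the first time at $(s_1,u')$. Then $|u'-x|<C_1t$. Let $s'$ be the last point of $s_0+\Z$ not exceeding $s_1$, and let $\Lambda$ be optimal at $(s',u')$. The windows around the characteristic through $(s',u')$ lie in $J$. By \eqref{tan}, conditions (a)--(c) hold in these windows for the affine function $\Lambda+d_\sigma+\sigma(M+\Delta/16)$, with time counted from $s_0$.

There are $O(t^2)$ choices of $(s',u')$, and $\tau\ge ct^\theta$. By Lemma \ref{lem:bar}, outside an event of probability $Ce^{-t^c}$ each step increases the bound on $D_\sigma$ by at most $\Delta/4$. The lengths of the steps vary geometrically, so these increments sum to at most $Ct^\theta$. \qed

\subsection{Regularity at small scales.}
Put $A_0=3mT$. Fix a constant $A$ much larger than $A_0+1$ and than the constants of Proposition \ref{pro:HL}, and let $J_N=[-AN,AN]$. We use \eqref{ass} together with Proposition \ref{pro:HL} at integer points, and the Poisson bound for $s\le N^\theta$. They give a sequence $N^\theta\le e_N=o(b_N)$ such that, with probability at least $1-Ce^{-N^c}$,
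\begin{equation}\label{macro}
|h_s(x)-S_sH_0^N(x)|\le e_N,\qquad s\le2TN,\quad|x|\le2AN.
\end{equation}

Call $h$ \emph{$(\kappa,D)$-regular} on an interval $I$ if
\[\kappa(u'-u)-D\le h(u)-h(u')\le(1-\kappa)(u'-u)+D\qquad\text{for all }u<u'\text{ in }I.\]
This is equivalent to the existence of $H\in\mc H_\kappa$ with $0\le h-H\le D$ on $I$. For one direction take $H(u)=\min_{y\in I}\{h(y)+\max\{\kappa(y-u),(1-\kappa)(y-u)\}\}$; the other is clear. Since the numbers of particles and of holes are nonnegative,
\begin{equation}\label{scale}
(\kappa,D)\text{-regular implies }(\kappa',D\kappa'/\kappa)\text{-regular for }\kappa'\le\kappa.
\end{equation}
For the rest of the main text, $\kappa=\kappa_0/2$.

\begin{lemma}\label{lem:reg}
There are integers $t_N=O(e_N)$ such that, for $t_N\le s\le2TN$, $1\le D\le N^\theta$, and every interval $I\subset J_N$ with $|I|\ge1$,
\[\P\big(h_s\text{ is not }(\kappa,D)\text{-regular on }I\big)\le C|I|e^{-D^c}.\]
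\end{lemma}

\begin{proof}
We first describe one step. Suppose $h$ is $(\kappa',D)$-regular on $I$ at some time, with $\kappa'\in[\kappa,\kappa_0]$. By \eqref{scale} there are $H^1\in\mc H_{\kappa'}$ and $H^2\in\mc H_{\kappa_0/8}$ with $0\le h-H^1\le D$ and $0\le h-H^2\le D/4$ on $I$.

Let $\tau=\mu D$, where $\mu\ge1$ and $C\tau^\theta\le D/8$, and let $I'$ be $I$ shortened by $C\tau$ at each end. By Proposition \ref{pro:HL}, after a further time $\tau$ the oscillation of $h-S_\tau H^2$ on $I'$ is at most $D/2$, except with probability $C|I|e^{-D^c}$. By (H1), $|S_\tau H^1-S_\tau H^2|\le D$ within distance $\tau$ of $I'$. So the averages of the density of $S_\tau H^2$ over intervals of length $\sqrt{D\tau}$ there are within $2\mu^{-1/2}$ of $[\kappa',1-\kappa']$. By (H2), the density itself is within $C\mu^{-1/2}$ of this interval on $I'$. Hence the new height is $(\kappa'-C\mu^{-1/2},D/2)$-regular on $I'$.

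Now let $D_j=2^jD$, and let $n$ be the least index with $D_n\ge2e_N$. Perform the step for $j=n,\dots,1$, with $D_j$ in place of $D$ and $\mu_j=\mu\min\{j,n+1-j\}^4$, in such a way that the last step ends at time $s$ on $I$. The starting point is $(\kappa_0,D_n)$-regularity, which follows from \eqref{macro}.

For a large constant $\mu$, the total loss $C\sum_j\mu_j^{-1/2}$ is at most $\kappa_0/2$. The total time is $\sum_j\mu_jD_j\le C\mu e_N$, which defines $t_N$. The conditions $C(\mu_jD_j)^\theta\le D_j/8$ hold as soon as $D$ exceeds a constant, which we may assume. The $j$-th interval has length at most $|I|+CD_j^2$, and summing the probabilities of failure proves the lemma.
\end{proof}

Take $D=(\log N)^{2/c}$ and integer times in the lemma. With overwhelming probability, $h$ grows by at most $\log^2N$ in unit time throughout $J_N$. Hence there is $G\lesssim1$, $G\to\infty$, such that with overwhelming probability $h_s$ is $(\kappa,\kappa G/2)$-regular on $J_N$ for all $s\in[t_N,2TN]$. We call a configuration with this regularity \emph{good}. In it, every subinterval of $J_N$ of length $R\ge G$ contains at least $cR$ particles and $cR$ holes, and neighboring particles are at distance at most $G$. Let
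\[\mc G=\{\eta_s\text{ is good for all }s\in[t_N,2TN],\ X_{2TN}\le A_0N\}.\]
Since $X$ is dominated by a compound Poisson process with mean velocity $m$, we have $\P(\mc G)\to1$.

\section{Additive functionals}\label{sec:add}

For a configuration $\eta$ and a function $g$ on its particles, let $\|g\|$ be the $\ell^2$ norm and
\[\mc E_\eta(g)=\sum_{x<x'}c_\eta(x,x')(g(x)-g(x'))^2,\qquad c_\eta(x,x')=\frac{e^{-9m}}2\sum_{x'<y<y'}(1-\eta(y))(1-\eta(y'))\,p(y'-x)^2.\]

\begin{lemma}\label{lem:exch}
Let $\xi\ge0$ be bounded and measurable with respect to the history up to time $s$. Let $\mc F\supset\sigma(\eta_s)$ be a sub-$\sigma$-field of that history, and let $\mc F'=\mc F\vee\sigma(\eta_{s+1})$. Put $q(x)=\E[\xi;X_s=x\mid\mc F]$ and $q'(y)=\E[\xi;X_{s+1}=y\mid\mc F']$. Then
\[\E\big[\|q'\|^2\mid\mc F\big]\le\|q\|^2-\mc E_{\eta_s}(q).\]
\end{lemma}

\begin{proof}
We work conditionally on $\mc F$. The clocks in $(s,s+1]$ are independent of the past. They define a bijection $\pi$ from the particles of $\eta_s$ to those of $\eta_{s+1}$, and $q'=\E[q\circ\pi^{-1}\mid\mc F']$. Therefore
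\begin{equation}\label{var}
\|q\|^2-\E\|q'\|^2=\E\sum_{y:\,\eta_{s+1}(y)=1}\big(q(\pi^{-1}y)-q'(y)\big)^2.
\end{equation}
Fix $x<x'<y<y'$ with $x,x'$ occupied and $y,y'$ empty at time $s$. Consider the clocks that have an endpoint in $\{x,x',y,y'\}$ or pass over $y$. Their total rate is at most $9m$. Let $E_1$ be the event that among them exactly $(x,y)$ and $(x',y')$ ring, once each. Let $E_2$ be the same event for $(x',y)$ and $(x,y')$. Both events have probability at least $e^{-9m}p(y'-x)^2$.

The conditional law of $\eta_{s+1}$, and hence that of $q'(y)$, is the same given $E_1$ as given $E_2$. However, $\pi^{-1}y=x$ on $E_1$ and $\pi^{-1}y=x'$ on $E_2$. Thus
\[\E\big[(q(\pi^{-1}y)-q'(y))^2;E_1\cup E_2\big]\ge\tfrac12e^{-9m}p(y'-x)^2(q(x)-q(x'))^2.\]
For fixed $y$, the events belonging to different triples $(x,x',y')$ are disjoint. Summing in \eqref{var} proves the lemma.
\end{proof}

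If $\eta$ is good, there are at least $c(x'-x+G)$ holes within distance $x'-x+G$ to the right of $x'$. Hence, for particles in $[-4N,(A_0+4)N]$,
\begin{equation}\label{cond}
c_\eta(x,x')\ge c\,(x'-x+G)^{-2\alpha}.
\end{equation}
We write $x^-$ and $x^+$ for the particles preceding and following $x$, and $\nabla U(x)=U(x^-)-U(x)$.

\begin{lemma}\label{lem:FK}
\begin{enumerate}[(i)]
\item For $s\in[t_N,TN]$ and any set of sites $\mc B(\eta_s)$,
\[\P\big(\mc G,\,X_s\in\mc B(\eta_s)\big)\lesssim(\E|\mc B(\eta_s)|)^{1/2}(1+s-t_N)^{-1/4}.\]
\item Let $\Psi(\eta,x)$ be bounded for good $\eta$ and $x\in[0,A_0N]$. Suppose that
\begin{equation}\label{form}
2\sum_x\Psi(\eta,x)g(x)^2\le\mc E_\eta(g)
\end{equation}
whenever $\eta$ is good and $g$ is supported on its particles in $[0,A_0N]$. Then, uniformly in $\Psi$, in integers $t_N\le s<s'\le TN$, and in intervals $I$ with $|I|\ge1$,
\[\E\Big[\exp\int_s^{s'}\Psi(\eta_t,X_t)\,dt\,;\ \mc G,\ X_t\in I\text{ for }t\in[s',s'+1]\Big]\lesssim|I|^{1/2}(1+s-t_N)^{-1/4}.\]
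\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in[0,1)$, and put $s_n=t_N+v+n$ and $\mc F_n=\sigma(\eta_{s_0},\dots,\eta_{s_n})$. Let $\xi_n$ be the indicator that $\eta_{s_i}$ is good and $X_{s_i}\le A_0N$ for all $i\le n$. Let $q_n(x)=\E[\xi_n;X_{s_n}=x\mid\mc F_n]$.

We have $\|q_n\|_{\ell^1}\le1$ and $\|q_n\|_\infty^2\le2\|q_n\|\|\nabla q_n\|$. With \eqref{cond} these give Nash's inequality $\|q_n\|^6\le4\|\nabla q_n\|^2\lesssim\mc E_{\eta_{s_n}}(q_n)$. By Lemma \ref{lem:exch} and Jensen's inequality, $a_n=\E\|q_n\|^2$ satisfies $a_{n+1}\le a_n-a_n^3/\Gamma$ with $\Gamma\lesssim1$. Hence $a_n\lesssim(n+1)^{-1/2}$, and (i) follows from the Cauchy--Schwarz inequality.

For (ii), let $k=s-t_N$. For $n\ge k$ define $\hat q_n$ like $q_n$, with the additional weight $\exp\sum_{i=k}^{n-1}\Psi(\eta_{s_i},X_{s_i})$. Put $f=e^\Psi\hat q_n$. By Lemma \ref{lem:exch}, \eqref{form} and $1-2\Psi\le e^{-2\Psi}$,
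\[\E\|\hat q_{n+1}\|^2\le\E\big[\|f\|^2-\mc E_{\eta_{s_n}}(f)\big]\le\E\|e^{-\Psi}f\|^2=\E\|\hat q_n\|^2.\]
So $\E\sum_{x\in I}\hat q_n(x)\le C|I|^{1/2}a_k^{1/2}$. Take $n=s'-t_N$. The time integral in (ii) is the average over $v$ of the sum in the weight, and Jensen's inequality concludes the proof.
\end{proof}

From now on, a function of $(\eta,x)$ under a time integral is evaluated at $(\eta_t,X_t)$.

\begin{proposition}\label{pro:add}
Let $G\le R\le N$, and let $U(\eta,x)$ and $0\le\zeta(\eta,x)\lesssim1$ be functions. Suppose that
\[|\nabla U(x')|+|U(x')|/R\le\zeta(x)\]
for good $\eta$ and all particles $x\in[0,A_0N]$ and $x'\in[x-3R,x+3R]$. Then, on the intersection of $\mc G$ with an overwhelming event,
\[\Big|\int_s^{s'}\nabla U\,dt\Big|\lesssim1+\Big(R^\beta\int_s^{s'}\zeta^2\,dt\Big)^{1/2}\qquad\text{for all }t_N\le s<s'\le TN.\]
\end{proposition}

\begin{proof}
Let $\eta$ be good, and let $g$ be supported on its particles in $[0,A_0N]$. Let $I_j=[(j-1)R,(j+2)R]$, and let $\bar g_j$ be the mean of $g$ over the particles of $I_j$. Denote by $\mc E^j$ the part of $\mc E_\eta(g)$ coming from pairs in $I_j$. If $I_j$ meets $[0,A_0N]$, then
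\[\sum_{x\in I_j}(g(x)-\bar g_j)^2\lesssim R^\beta\mc E^j.\]
Indeed, \eqref{cond} for neighboring particles gives this with $R^2$. The same estimate for all pairs gives it with $R^{2\alpha-1}$, because $I_j$ contains at least $cR$ particles.

With $\chi_j(x)=(1-|x/R-j|)_+$ we have $\nabla U=\sum_j\nabla(\chi_jU)$. The $j$-th term is supported in $I_j$ and has sum zero. It is bounded by $G\zeta(x)$ for every particle $x\in I_j\cap[0,A_0N]$. Hence
\[\Big|\sum_x\nabla(\chi_jU)\,g^2\Big|=\Big|\sum_x\nabla(\chi_jU)(g-\bar g_j)(g+\bar g_j)\Big|\lesssim(R^\beta\mc E^j)^{1/2}\Big(\sum_{I_j}\zeta^2g^2\Big)^{1/2}.\]
The intervals $I_j$ have bounded overlap. So there is $\Gamma\lesssim1$ such that $\Psi=\lambda\nabla U-\Gamma\lambda^2R^\beta\zeta^2$ satisfies \eqref{form} for every $\lambda\in\R$.

Apply Lemma \ref{lem:FK}(ii) with $I=[0,A_0N]$, together with Markov's inequality. On $\mc G$ and an overwhelming event we obtain
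\[\Big|\int_s^{s'}\nabla U\,dt\Big|\le\Gamma\lambda R^\beta\int_s^{s'}\zeta^2\,dt+\frac{\log^2N}\lambda\]
for all integers $s,s'$ and all dyadic $\lambda\in[N^{-3},1]$. Now optimize over $\lambda$. Noninteger endpoints cost $\lesssim1$.
\end{proof}

\section{Law of large numbers}\label{sec:lln}

The \emph{rank} of the tagged particle is $K_t=h_t(X_t)$. It increases by one when another particle jumps over the tagged one. It decreases by $\eta[x,b]$ when the tagged particle jumps from $x$ to $b$, where we write $\eta[x,b]=\sum_{x<y<b}\eta(y)$ for the number of particles strictly between $x$ and $b$. Thus
\begin{equation}\label{dec}
K_t=M_t^\uparrow-M_t^\downarrow+\int_0^tV\,ds,
\end{equation}
where $M^\uparrow$ and $M^\downarrow$ are the compensated sums of the two kinds of jumps and
\[V(\eta,x)=\sum_{a<x<b}p(b-a)\eta(a)(1-\eta(b))-\sum_{b>x}p(b-x)(1-\eta(b))\,\eta[x,b].\]
We have $|V|\le m$ and $\E(M_t^\uparrow)^2\le mt$. Split the jumps of the tagged particle at length $b_N$, and use Doob's inequality in $L^2$ for the short ones and a first moment for the long ones. This shows that $\sup_{t\le TN}|M_t^\downarrow|/b_N$ is tight.

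\begin{proposition}\label{pro:drift}
$b_N^{-1}\sup_{t\le TN}|\int_0^tV\,ds|\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{macro}, \eqref{dec} and Proposition \ref{pro:drift},
\begin{equation}\label{ZM}
\sup_{t\le T}\big|Z_t^N-b_N^{-1}M^\downarrow_{tN}\big|\to0\quad\text{in probability.}
\end{equation}
Since $S_{tN}H_0^N\in\mc H_{\kappa_0}$, we have $|Y_t^N|\le|Z_t^N|/\kappa_0$. Finally, $x_N(t)/N\to x(t)$ uniformly on $[0,T]$.
\end{proof}

We turn to Proposition \ref{pro:drift}. The interval $[0,t_N]$ contributes at most $mt_N=o(b_N)$, so we start at time $t_N$. Let $V^R$ be defined like $V$, using only jumps of length at most $R$. Then $|V-V^R|\le CR^{1-\alpha}$. Put
\[W^R(\eta,x)=\sum_{a\le x<b,\ b-a\le R}p(b-a)\eta(a)(1-\eta(b))\,\eta[x,b].\]
Comparing terms gives $W^R(x-1)-W^R(x)=\eta(x)V^R(x)$. Thus $V^R=\nabla W^R$ on the particles.

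\subsection{Flatness near the tagged particle.}
Define
\[\osc_R(\eta,x)=\frac1R\Big(1+\min_{0\le\rho\le1}\sup_{|u|\le R}|h(x+u)-h(x)+\rho u|\Big).\]
For $R\ge1$ this is at most $2$. The next lemma holds because the particle crosses characteristics and shocks transversally.

\begin{lemma}\label{lem:flat}
With probability tending to one, for all $1\le R\le N$,
\[\int_{t_N}^{TN}\osc_R^2\,ds\lesssim NR^{-2\gamma}+\sqrt{NR}.\]
\end{lemma}

\begin{proof}
All statements in this proof hold on the intersection of $\mc G$ with an overwhelming event. Let $\eps=m\kappa^2/2$. We first show that there is $G'\lesssim1$ with
\begin{equation}\label{oneside}
K_{s'}-K_s\le\eps(s'-s)+G',\qquad t_N\le s<s'\le TN.
\end{equation}
Choose a constant $R'$ such that $|V-V^{R'}|\le\eps/3$. Proposition \ref{pro:add}, with $U=W^{R'}$ and $R=G$, gives $|\int_s^{s'}V^{R'}dt|\lesssim1+\sqrt{s'-s}$. For $\lambda>0$, the exponential compensator of $\lambda(M^\uparrow-M^\downarrow)$ grows at rate at most
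\[m(e^\lambda-1-\lambda)+\sum_zp(z)\min\{\lambda z,\lambda^2z^2\}.\]
This is at most $\lambda\eps/3$ for a small fixed $\lambda$. So between integer times the martingale increases by at most $\eps(s'-s)/3+\log^2N$. Within a unit of time $K$ increases by at most $\log^2N$. This proves \eqref{oneside}.

Let $G_1\lesssim1$ be a sufficiently large integer, with $G_1^\theta\ge G+G'$. Let $\tau\in[G_1,N]$ be an integer and $s_k=t_N+k\tau$. Choose $H^k\in\mc H_\kappa$ with $0\le h_{s_k}-H^k\le G$ on $J_N$. On the block $[s_{k+1},s_{k+2}]\cap[0,TN]$, let $H(s,\cdot)=S_{s-s_k}H^k$, and call its density $\varrho$. By Proposition \ref{pro:HL}, $|h_s-H(s,\cdot)|\le C\tau^\theta$ on $[-N,(A_0+1)N]$ throughout the block. This holds simultaneously for all $k$ and $\tau$.

Let $\tau^\theta\le R\le N$, and let $\varrho^\pm(s)=\varrho(s,(X_s\pm R)\pm)$. By (H2), the oscillation of $\varrho(s,\cdot)$ on $[X_s-R,X_s+R]$ is at most $d(s)=\varrho^+(s)-\varrho^-(s)+2R/(m\tau)$. Therefore
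\[d(s)\ge0,\qquad\osc_R(\eta_s,X_s)\le d(s)+C\tau^\theta/R.\]
Suppose $s$ and $s'=s+C_3R$ lie in the block, where $C_3$ is a large constant. By \eqref{oneside},
\[H(s',X_{s'}-R)-H(s,X_s+R)\le\eps(s'-s)+CR<m\kappa^2(s'-s).\]
Lemma \ref{lem:cross} then gives $\varrho^-(s')\ge\varrho^+(s)-C(s'-s+X_{s'}-X_s)/\tau$.

Consequently the sum of $\varrho^+-\varrho^-$ along any progression of step $C_3R$ in the block telescopes. It is at most $C(1+\Xi/\tau)$, where $\Xi$ is the displacement of $X$ during the block. Integrate over the starting point of the progression and sum over the blocks. This gives $\int_{s_1}^{TN}d(s)\,ds\le CRN/\tau$. Hence, whenever $C_4\tau^\theta\le\lambda R$ and $\lambda\le2$, for a large constant $C_4$,
\[\big|\{s\in[t_N,TN]:\osc_R>\lambda\}\big|\le\tau+\frac{CRN}{\tau\lambda}.\]

For $C_4G_1R^{-\gamma}\le\lambda\le2$ we may take $\tau=\lfloor\min\{(\lambda R/C_4)^{1/\theta},\sqrt{NR}\}\rfloor$. Since $(1-\gamma)(1-1/\theta)=-2\gamma$, the measure above, multiplied by $\lambda^2$, is at most
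\[C\sqrt{NR}+CN(\lambda R)^{1-1/\theta}\le C\sqrt{NR}+CNR^{-2\gamma}.\]
Sum over the $O(\log N)$ dyadic values of $\lambda$. Smaller values of $\osc_R$ contribute $\lesssim NR^{-2\gamma}$.
\end{proof}

\subsection{Decomposition over scales.}
From now on $R$ is a power of two. Let $R_0$ satisfy $G\le R_0\lesssim1$, and let $R_1$ be the largest scale with $8R_1\le N$. Define
\[\rho_R(x)=\frac1{R^2}\sum_{i=0}^{R-1}\big(h(x+i-R)-h(x+i)\big),\qquad\phi(\rho)=\rho^2(1-\rho),\qquad\sigma_R=\sum_{z\le R}p(z)\frac{z(z-1)}2,\]
\[\widetilde W^R=W^R-\sigma_R\phi(\rho_R),\qquad U_{R_0}=\widetilde W^{R_0},\qquad U_R=\widetilde W^R-\widetilde W^{R/2}\quad(R_0<R\le R_1).\]
We have $\sigma_R\lesssim R^{2-\alpha}$, and $|\rho_R(x+1)-\rho_R(x)|\le2\osc_R(x)/R$. For good $\eta$ it follows that
\begin{equation}\label{rem}
\Big|V-\sum_{R_0\le R\le R_1}\nabla U_R\Big|\lesssim N^{1-\alpha}.
\end{equation}

Let $\rho$ be optimal in $\osc_R(x)$. Then $\rho_R(x)$ and $\rho_{R/2}(x)$ equal $\rho+O(\osc_R)$. Every sum of $\eta-\rho$ over a subinterval of $(x-R,x+R]$ is $O(R\osc_R)$. In $V^R-V^{R/2}$ and $W^R-W^{R/2}$, first replace $\eta[x,b]$ by $\rho(b-x-1)$. Then replace $\eta(a)$ by $\rho$ and $1-\eta(b)$ by $1-\rho$, each time summing by parts. The kernel $p$ restricted to $(R/2,R]$ has total variation $O(R^{-1-\alpha})$, and the two main terms of $V$ cancel. We get
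\[|V^R-V^{R/2}|\le CR^{1-\alpha}\osc_R,\qquad|W^R-W^{R/2}-(\sigma_R-\sigma_{R/2})\phi(\rho)|\le CR^{2-\alpha}\osc_R.\]
Hence, for good $\eta$ and $R>R_0$,
\[|\nabla U_R(x)|+|U_R(x)|/R\lesssim R^{1-\alpha}\osc_{2R}(x).\]
So Proposition \ref{pro:add} applies to $U_R$ with $\zeta\lesssim R^{1-\alpha}\osc_{8R}$. If $R^\beta>N$ we use instead the Cauchy--Schwarz inequality in time. By Lemma \ref{lem:flat}, with probability tending to one, for all $R_0<R\le R_1$,
\begin{equation}\label{sc}
\sup_{t\le TN}\Big|\int_{t_N}^t\nabla U_R\,ds\Big|\lesssim1+\min\{R^\beta,N\}^{1/2}\Big(N^{1/2}R^{1-\alpha-\gamma}+N^{1/4}R^{5/4-\alpha}\Big).
\end{equation}
The implicit factor here does not depend on $R_0$. For the smallest scale, Proposition \ref{pro:add} with a constant $\zeta\lesssim1$ gives
\begin{equation}\label{small}
\Big|\int_s^{s'}\nabla U_{R_0}\,dt\Big|\lesssim1+\sqrt{s'-s},\qquad t_N\le s<s'\le TN.
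\end{equation}

The part of \eqref{sc} containing $R^{5/4-\alpha}$ increases in $R$ up to $N^{1/\beta}\ge\sqrt N$, and equals $N^{3/4}R^{5/4-\alpha}$ afterwards. It is therefore at most $\max\{N^{11/8-\alpha/2},N^{2-\alpha}\}$. Both exponents are smaller than $1/\alpha$, because $\alpha/2+1/\alpha\ge\sqrt2>11/8$ and $\alpha+1/\alpha>2$. The remainder \eqref{rem} contributes $\lesssim N^{2-\alpha}$ as well. It remains to consider \eqref{small} and the part of \eqref{sc} containing $R^{1-\alpha-\gamma}$.

\subsection{The case $1<\alpha<2$.}
If $\alpha\le5/3$, then $\gamma=(\alpha-1)/2$. The remaining part of \eqref{sc} is largest at $R=1$ or at $R=N^{1/\beta}$, so it is at most
\[\max\big\{N^{1/2},\,N^{1-3(\alpha-1)/(2\beta)}\big\}.\]
The second exponent is smaller than $1/\alpha$, because $\beta\le2\alpha-1<3\alpha/2$. If $\alpha\ge5/3$, then $\gamma=1/3$ and $\beta=2$, and that part is at most $\sqrt N R^{5/3-\alpha}$. All contributions are thus smaller than $b_N$ by a power of $N$. This proves Proposition \ref{pro:drift} for $\alpha<2$.

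\subsection{The case $\alpha=2$.}
The remaining part of \eqref{sc} is now at most $\sqrt NR^{-1/3}$. We choose $R_0$ of the order of a large power of $\log N$, so that the scales $R>R_0$ contribute $O(\sqrt N)$ in total. Only $U=U_{R_0}$ is left, and for it we must improve the logarithmic factor in \eqref{small}. Note that $\|U\|_\infty\le C\sigma_{R_0}\le C\log\log N$.

The bounds obtained so far give $\sup_{t\le TN}|K_t|\lesssim\sqrt N$ with probability tending to one. By \eqref{macro}, there are deterministic intervals $I_s$ with $|I_s|\lesssim\sqrt N$ such that
\[\mc G'=\mc G\cap\{X_t\in I_s\text{ for all }s\le TN-1,\ t\in[s,s+1]\}\]
has probability tending to one. Let $n_N=\lceil N(\log N)^{-k}\rceil$, with $k$ so large that the bound \eqref{small} is at most $\sqrt N$ when $s'-s\le n_N+1$. It suffices to estimate the integrals from $s_1$ to $s_j$, where $s_j=t_N+jn_N\le TN-1$. There are $\lesssim1$ of them.

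Let $\mathfrak r(\eta,x)=c_\eta(x^-,x)^{-1}+c_\eta(x,x^+)^{-1}$. Summation by parts gives
\[2\lambda\sum_x\nabla U\,g^2=2\lambda\sum_xU(x)\big(g(x^+)^2-g(x)^2\big)\le\mc E_\eta(g)+2\lambda^2\|U\|_\infty^2\sum_x\mathfrak r\,g^2.\]
So $\Psi=\lambda\nabla U-\lambda^2\|U\|_\infty^2\mathfrak r$ satisfies \eqref{form}. By Lemma \ref{lem:FK}(ii),
\[\E\Big[\exp\int_{s_1}^{s_j}\Psi\,dt;\mc G'\Big]\lesssim(N/n_N)^{1/4}\lesssim1.\]
Take $\lambda=\pm N^{-1/2}$. With probability tending to one, for all $j$,
\begin{equation}\label{ll}
\Big|\int_{s_1}^{s_j}\nabla U\,dt\Big|\le C\sqrt N\log\log N+\frac{\|U\|_\infty^2}{\sqrt N}\int_{s_1}^{TN-1}\mathfrak r\,dt.
\end{equation}

Let $D=(\log\log N)^{2/c}$, with $c$ from Lemma \ref{lem:reg}. If $h$ is $(\kappa,D)$-regular on $[x-CD,x+CD]$, then $\mathfrak r(\eta,x)\le CD^6$. Let $\mc B(\eta_t)$ be the set of sites of $I_t$ around which this regularity fails. By Lemmas \ref{lem:reg} and \ref{lem:FK}(i),
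\[\P\big(\mc G',\,X_t\in\mc B(\eta_t)\big)\lesssim e^{-(\log\log N)^2/2},\qquad s_1\le t\le TN-1.\]
On $\mc G$ we always have $\mathfrak r\lesssim1$, by \eqref{cond}. Hence the last integral in \eqref{ll} has expectation at most $CND^6$ on $\mc G'$. So \eqref{ll} is at most $\sqrt N(\log\log N)^C=o(b_N)$ with probability tending to one. This completes the proof of Proposition \ref{pro:drift}.

\section{Invariance Principle}\label{sec:ip}

By \eqref{ZM}, part (i) of Theorem \ref{thm:ip} is a statement about the martingale $M^\downarrow$. Let $s\in(0,T]$ be a time with $r_-(s)=r_+(s)$, and let $e_N\ll R\ll N$. By \eqref{macro}, Theorem \ref{thm:lln} and (H4),
\begin{equation}\label{loc}
R^{-1}\sup_{|u|\le R}\big|h_{sN}(X_{sN}+u)-h_{sN}(X_{sN})+r(s)u\big|\to0\quad\text{in probability.}
\end{equation}

\subsection{The case $1<\alpha<2$.}
Let $f$ be continuous on $[0,\infty)$ with $|f(u)|\le C\min\{u,u^2\}$. The compensator of the jump measure of $b_N^{-1}M^\downarrow_{\cdot N}$, tested against $f$, has time density
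\[N\sum_{z\ge1}p(z)\big(1-\eta_{sN}(X_{sN}+z)\big)\,f\big(b_N^{-1}\eta_{sN}[X_{sN},X_{sN}+z]\big).\]
Since $\eta[x,x+z]\le z$, this density is uniformly bounded. For the same reason, the terms with $z\notin[\delta b_N,b_N/\delta]$ contribute at most $C(\delta^{2-\alpha}+\delta^{\alpha-1})$. For the other terms we use \eqref{loc} with $R=b_N/\delta$. It follows that, for almost every $s$, the density converges in probability to
\[(1-r(s))\int_0^\infty2f(r(s)u)\,u^{-1-\alpha}\,du.\]
Its time integral therefore converges in probability, uniformly on $[0,T]$.

Let $\chi$ be a continuous truncation function. The class of test functions above contains $u-\chi(u)$, $\chi(u)^2$, and all bounded continuous functions vanishing near zero. So the first characteristic, the modified second characteristic and the jump compensator converge in probability to those of $Z$, the first one uniformly in time. The process $Z$ has independent increments and no fixed times of discontinuity. Under these conditions \cite[Theorem VIII.2.17]{JS} gives convergence in the Skorohod space.

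\subsection{The case $\alpha=2$.}
Let $z_N=\sqrt N(\log N)^{1/4}$. With probability tending to one the tagged particle makes no jump longer than $z_N$ before time $TN$. The compensator of such jumps is $O(N/z_N)=o(b_N)$. After removing them, the martingale has jumps $o(b_N)$. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}, it suffices to prove that, in probability,
\begin{equation}\label{qv}
\frac1{N\log N}\int_0^{tN}\sum_{z\le z_N}p(z)(1-\eta_s(X_s+z))\,\eta_s[X_s,X_s+z]^2\,ds\to\int_0^t\phi(r(s))\,ds.
\end{equation}

Summing by parts as in Section \ref{sec:lln}, we find that the terms with $R/2<z\le R$ add up to $2\log2\cdot\phi(\rho_R(X_s))+O(\osc_R)$. The scales $R\le N^\delta$ contribute $O(\delta)$ to \eqref{qv}. Let $R_*$ be a power of two of order $N^{3/4}$. We have $|\rho_R-\rho_{2R}|\le C\osc_{2R}$, and Lemma \ref{lem:flat} gives
\[\frac1N\int_0^{TN}\sum_{N^\delta\le R\le R_*}\osc_R\,ds\to0\quad\text{in probability.}\]
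So on all the remaining scales we may drop the error and replace $\rho_R$ by $\rho_{R_*}$. By \eqref{loc}, $\rho_{R_*}(\eta_{sN},X_{sN})\to r(s)$ in probability for almost every $s$. There are $(1+o(1))\log N/(2\log2)$ dyadic scales below $z_N$. Letting $\delta\to0$ proves \eqref{qv}, and hence (i).

\subsection{The position of the particle.}
By the definition of $x_N(t)$,
\[Z_t^N=\bar\rho_t^{\,N}\,Y_t^N,\]
where $\bar\rho_t^{\,N}\in[\kappa_0,1-\kappa_0]$ is the average density of $S_{tN}H_0^N$ between $x_N(t)$ and $X_{tN}$. If $r_-(t)=r_+(t)$, then $\bar\rho_t^{\,N}\to r(t)$ in probability, by Theorem \ref{thm:lln} and (H4). If $H_0^N=NH_0(\cdot/N)$, then for every $t>0$ we have $\bar\rho_t^{\,N}-r_\pm(t)\to0$ in probability on the event $\{\pm Z_t^N>0\}$. Together with (i), this proves (ii).

Under the hypothesis of (iii), (H4) shows that $r$ is continuous on $(0,T]$. It also shows that $\bar\rho^{\,N}\to r$ in probability, uniformly on $[\delta,T]$ for each $\delta>0$. On $[0,\delta]$ we have $|Y^N|\le|Z^N|/\kappa_0$, and $\sup_{t\le\delta}|Z_t|\to0$ as $\delta\to0$. Thus (iii) follows from (i). \qed

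\appendix

\section{Tools}

\subsection{The Hopf--Lax formula.}
Let $H\in\mc H_\kappa$ with $\kappa>0$, and let $\varrho(t,\cdot)=-\partial_uS_tH$ be the density of $S_tH$. We use the following classical properties; see \cite[Sections 3.3 and 3.4]{Eva}.
\begin{enumerate}[(H1)]
\item $S_tH\in\mc H_\kappa$, and $0\le S_{t'}H-S_tH\le m(t'-t)$ for $t\le t'$. The minimizers in $S_tH(x)$ lie in $[x-mt,x+mt]$. In the formula, $F_0^*$ may be replaced by $F^*_{\kappa'}$ for any $\kappa'\le\kappa$.
\item The function $u\mapsto\varrho(t,u)+u/(2mt)$ is nondecreasing (Oleinik's inequality).
\item Let $\varrho'=\varrho(s',u'-)$, $0<s<s'$ and $y=u'-F'(\varrho')(s'-s)$. Then $\varrho(s,y\pm)=\varrho'$, and $S_{s'}H(u')-S_sH(y)=m\varrho'^2(s'-s)$.
\item Suppose $H^n\to H$ pointwise in $\mc H_\kappa$, $t_n\to t>0$ and $u_n\to u$. Then $S_{t_n}H^n\to S_tH$ locally uniformly. If $\varrho(t,u-)=\varrho(t,u+)$, the one-sided densities of $S_{t_n}H^n$ at $u_n$ converge to this value. The last assertion follows from (H2).
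\end{enumerate}

\begin{lemma}\label{lem:cross}
Let $0<\tau\le s<s'$, and suppose $S_{s'}H(u')-S_sH(u)<m\kappa^2(s'-s)$. Then
\[\varrho(s',u'-)\ge\varrho(s,u+)-\frac{u'-u+m(s'-s)}{2m\tau}.\]
Moreover, in the notation of Section \ref{sec:res}, $r_-(t)=r_+(t)$ for all but countably many $t$.
\end{lemma}

\begin{proof}
With $y$ as in (H3) we have $S_sH(y)<S_sH(u)$, so $u<y\le u'+m(s'-s)$. The inequality now follows from (H2).

Apply it to $H_0$ along the Lipschitz curve $x(\cdot)$. This gives $r_-(s')\ge r_+(s)-C(s'-s)/\delta$ for $\delta\le s<s'$. Hence the nonnegative numbers $r_+-r_-$ sum to at most $1+CT/\delta$ over any finite subset of $[\delta,T]$.
\end{proof}

\subsection{An equilibrium estimate.}
We use the notation \eqref{par}.

\begin{lemma}\label{lem:eq}
Let $0<\eps<1$, let $B$ be large depending on $\eps$, and let $\tau$ be large depending on $\eps$ and $B$. Start the process from $\nu_\rho$, and put $g_s(u)=h_s(u)+\rho u-sF(\rho)$ and $v=F'(\rho)$. Then, for all $\rho\in(0,1)$, $u\in\R$ and $t\le\tau$,
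\[\P\big(|g_t(u+vt)-g_0(u)|>\eps\Delta\big)\le e^{-\Theta/\eps}.\]
\end{lemma}

\begin{proof}
Let $\bar\eta=\eta-\rho$, $\Theta'=2\Theta/\eps$ and $\ell=\lceil w/\Theta\rceil$. Then $\ell\le L$ for large $\tau$. Each of the finitely many probabilistic bounds below fails with probability at most $2e^{-\Theta'}$. The constants may depend on $\eps$, but not on $B$.

Let $\bar g_s$ be the average of $g_s$ over $[u+vs-L,u+vs+L]$, and let $\omega_x=\omega_x(s)$ be the weight of $[x-1,x]$ in this average. By Hoeffding's inequality, for $s=0$ and $s=t$,
\[|\bar g_s-g_s(u+vs)|\le C\sqrt{L\Theta'}\le CB^{-1/4}\Delta.\]
A jump from $a$ to $a+z$ increases $\bar g$ by an amount $\Omega_z(a)\le\min\{1,z/L\}$. These amounts satisfy
\[\sum_a\Omega_z(a)=z,\qquad\sum_a|\Omega_z(a)-z\omega_a|+z\sum_a|\omega_{a+z}-\omega_a|\le Cz\min\{1,z/L\}.\]
We also have $\sum_zzp(z)\min\{1,z/L\}\le CL^{1-\bar\alpha}$. So the martingale part of $\bar g$ has jumps at most one and bracket at most $C\tau L^{1-\bar\alpha}\le C\Delta$. By Freedman's inequality it is at most $C\sqrt{\Delta\Theta'}=o(\Delta)$.

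The drift of $\bar g$ is
\[\sum_{z,a}p(z)\Omega_z(a)\eta(a)(1-\eta(a+z))-F(\rho)-v\sum_a\omega_a\bar\eta(a).\]
Expand it in $\bar\eta$. Since $v=m(1-2\rho)$, the constant and linear terms cancel up to $O(L^{1-\bar\alpha})$. The drift thus equals $-Q+O(L^{1-\bar\alpha})$, where
\[Q=\sum_{z\le L}zp(z)\sum_a\omega_a\bar\eta(a)\bar\eta(a+z).\]
The error term integrates to at most $C\Delta/B$.

Let $k$ be the convolution square of the uniform law on $\{0,\dots,\ell-1\}$, and let $\bar k_j=\sum_{i>j}k_i$ for $j\ge0$. Replace $\bar\eta(a+z)$ by $\sum_ik_i\bar\eta(a+z+i)$. This gives $Q=Q_1+Q_2$, with
\begin{align*}
Q_1&=\sum_{z\le L}zp(z)\sum_x\Big(\frac1\ell\sum_{0\le i<\ell}\omega_{x-i}\bar\eta(x-i)\Big)\Big(\frac1\ell\sum_{0\le i<\ell}\bar\eta(x+z+i)\Big),\\
Q_2&=\sum_x(\eta(x)-\eta(x+1))\,a_x,\qquad a_x=\sum_{z\le L}zp(z)\sum_{j\ge0}\bar k_j\,\omega_{x-z-j}\,\bar\eta(x-z-j).
\end{align*}

Consider a sum, over $O(L)$ consecutive sites $x$, of the squares $\big(\ell^{-1}\sum_{|i|\le2\ell}\lambda_{x,i}\bar\eta(x+i)\big)^2$, with deterministic $|\lambda_{x,i}|\le1$. Call it $\Sigma$. Each average is sub-Gaussian with variance $C/\ell$, and averages at distance more than $4\ell$ are independent. H\"older's inequality therefore gives
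\[E_{\nu_\rho}e^{c\Sigma}\le e^{CL/\ell}\le e^{C\Theta}.\]
Both $L|Q_1|$ and $(L/\ell)^2\sum_xa_x^2$ are bounded by a constant times a convex combination of such sums. By stationarity and Jensen's inequality in time,
\[\int_0^\tau|Q_1|\,ds\le\frac{C\tau\Theta'}L\le CB^{-3/2}\Delta,\qquad\int_0^\tau\sum_xa_x^2\,ds\le\frac{C\tau\ell^2\Theta'}{L^2}.\]

Finally, $a_x$ does not depend on $\eta(x)$ or $\eta(x+1)$. The change of variables $\eta\mapsto\eta^{x,x+1}$ gives, for every local $f$ and every $\lambda\in\R$,
\[E_{\nu_\rho}\Big[\Big(\lambda Q_2-C\lambda^2\sum_xa_x^2\Big)f^2\Big]\le\frac12\sum_xE_{\nu_\rho}\big[(f(\eta^{x,x+1})-f(\eta))^2\big]\le E_{\nu_\rho}[f\,(-\mathbb Lf)].\]
For an invariant initial measure, the Feynman--Kac bound \cite[Appendix 1, Section 7]{KL} turns this inequality into
\[\E\exp\int_0^t\Big(\lambda Q_2-C\lambda^2\sum_xa_x^2\Big)ds\le1.\]
Taking $\lambda=\pm L/(\ell\sqrt\tau)$, we obtain
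\[\Big|\int_0^tQ_2\,ds\Big|\le\frac{C\Theta'\ell\sqrt\tau}L\le C\sqrt{B\tau}\le CB^{-1/2}\Delta.\]
All the terms together are at most $CB^{-1/4}\Delta+o(\Delta)$, which proves the lemma.
\end{proof}

\end{document}
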